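\documentclass[12pt,a4paper]{article}
\usepackage{amscd,amsmath,amssymb}

\newcommand{\IP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ql}{{\mathbb Q}_\ell}
\newcommand{\QZ}{{\mathbb Q}_\ell/{\mathbb Z}_\ell}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\piab}[1]{\pi_1^{ab}(#1)}
\newcommand{\ov}{\overline}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf\large Quadric sections and weights over discrete valuation rings,
with a short proof of the reciprocity isomorphism of Jannsen and Saito}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
The abelian \'etale coverings of a smooth projective variety $V$ over a
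local field $K$ are studied through the reciprocity map
$SK_1(V)\to\piab V$ of Bloch, Kato and Saito. Jannsen and Saito proved
that in dimension $\geq 2$ this map is bijective modulo $\ell^\nu$ if $V$
has good or ordinary quadratic reduction \cite[Thm.~6]{JS2}. Here $\ell$
is any prime invertible in $K$, possibly the residue characteristic.
Their proof has three ingredients: Lefschetz pencils over the valuation
ring, semi-stable models in every dimension, and the comparison theorems
for Kato homology in \cite{JS1}, which supply the surjectivity and the
case of surfaces. This note proves the same statement (Theorem 4 below)
without any of the three. Curves and surfaces are settled together by one
weight argument on the generic fibre. Higher dimensions follow by passing
one quadric through one point at a time.

The deep results we quote are the norm residue theorem in degrees 2 and
3, the Weil conjectures, and the crystalline comparison theorem. From
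class field theory we use only the local theory and one finiteness
statement for curves. No result of \cite{JS1} or \cite{JS2} is used.

Throughout, $A$ is a Henselian discrete valuation ring, $\pi$ is a prime
element, $K$ is the fraction field, and the residue field $F$ is finite
of characteristic $p$. The integral closure $A_L$ of $A$ in a finite
extension $L/K$ is a ring of the same kind. Subscripts $\eta$ and $s$
denote generic and special fibres. We fix a prime $\ell$ invertible in
$K$ and put $n=\ell^\nu$. We write $\ov K$ and $\ov F$ for algebraic
closures, $\ov V=V\times_K\ov K$, and $G_K$ for the absolute Galois
group. Completing $K$ changes neither $G_K$ nor the $\ell$-primary
\'etale cohomology of $K$-varieties, so $cd_\ell(K)=2$ and Tate duality
holds for $K$. Varieties are equidimensional but may be disconnected, in
which case $\pi_1^{ab}$ means the direct sum over the components.

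\sect{0. General position over discrete valuation rings}

We begin with a way of making a choice which is general in both fibres.
It is an affine version of the argument for \cite[Thm.~0]{JS2}.

\head{Lemma 0}{\it Let $M$ be a free $A$-module of finite rank, let
$\Omega_s\subset M\otimes\ov F$ and $\Omega_\eta\subset M\otimes\ov K$ be
dense Zariski open subsets, and let $q$ be a prime. After an unramified
extension of $A$ of $q$-power degree, some $f\in M$ lies in $\Omega_\eta$
and has its reduction in $\Omega_s$.}

\head{Proof} A non-zero polynomial does not vanish on a product of
infinite sets. The extensions of $F$ of $q$-power degree have infinite
union, so $\Omega_s$ has a point over one of them. Pass to the
corresponding extension of $A$. The lifts of the point form a coset of
$\pi M$. This is again a product of infinite sets, so it meets
$\Omega_\eta$. \eop

\sect{1. Quadric sections through a point for schemes with ordinary
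quadratic reduction}

A closed point of a $d$-dimensional scheme over an algebraically closed
field $k$ is {\it ordinary quadratic} if its complete local ring is
$$
k[[t_0,\dots,t_d]]/\langle Q+\text{terms of degree}\geq 3\rangle,
$$
where $Q\neq0$ is a quadratic form defining a smooth quadric in $\IP^d_k$.

\head{Definition 1} An {\it ordinary quadratic model} is a flat
projective $A$-scheme $X$ such that $X_\eta$ is a smooth variety and
$X_s\times_F\ov F$ is smooth outside finitely many ordinary quadratic
points. We then say that $X_\eta$ has {\it ordinary quadratic reduction},
and that it has {\it good reduction} if $X$ can be taken smooth over $A$.

\medskip
Thus models are projective, as in the proof of \cite[Thm.~6]{JS2}. Both
notions are stable under finite extensions of $K$. We write $X\cdot H$
for a scheme-theoretic intersection in projective space.

\head{Theorem 1}{\it Let $X\subset\IP^N_A$ be an ordinary quadratic model
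of relative dimension $d\geq2$, and let $\sigma\in\IP^N(A)$. Let
$W\subset\IP^N_A$ be a closed subscheme which is empty or smooth over $A$
of pure relative dimension $\geq1$. After an unramified extension of
degree prime to $\ell$, there is a quadric $H\subset\IP^N_A$ containing
$\sigma$ such that:
\begin{itemize}
\item[(1)] $X\cdot H$ is an ordinary quadratic model of relative
dimension $d-1$, and it is smooth over $A$ if $\sigma_s\notin X_s$.
\item[(2)] $W\cdot H$ is smooth over $A$ and has pure codimension $1$ in
$W$.
\end{itemize}}

\head{Proof} Choose coordinates with $\sigma=(1:0:\dots:0)$, and let $M$
be the module of quadratic forms over $A$ without the term $x_0^2$. Let
$k$ be $\ov F$ or $\ov K$, and let $o\in\IP^N(k)$ be the point given by
$\sigma$. We examine a general $f\in M\otimes k$.

Let $y\neq o$ be a point of $\IP^N(k)$, and take a linear form $\lambda$
vanishing at $o$ but not at $y$. The products of $\lambda$ with all
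linear forms lie in $M\otimes k$ and give every $1$-jet at $y$. Hence on
a smooth $e$-dimensional subvariety of $\IP^N_k\setminus\{o\}$, vanishing
to second order at a given point imposes $e+1$ conditions on $f$. The
point moves in $e$ dimensions, so a general $f$ cuts the subvariety
transversally. We apply this to $W_k\setminus\{o\}$ and to the smooth
locus of $X_k\setminus\{o\}$. Also, a general $f$ is non-zero at the
singular points of $X_k$ other than $o$.

At $o$, the forms $x_0x_i$ show that $f$ has a general linear term. So
$f$ cuts $W_k$ and $X_k$ transversally at $o$ whenever $o$ is a smooth
point of them. If $o$ is singular on $X_k$, the linear term defines a
general hyperplane in $\IP^d_k$, which meets the quadric $Q=0$
transversally by Bertini's theorem. Taking $f$ as the coordinate $t_d$,
we see that $o$ is an ordinary quadratic point of the section.

Now Lemma 0, with $q\neq\ell$, gives $f\in M$ with these properties in
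both fibres. Let $H$ be its zero scheme. The schemes $X_s$ and $W_s$ are
reduced, and $f$ vanishes on none of their components. So $f$ is not a
zero divisor on them, and $X\cdot H$ and $W\cdot H$ are flat over $A$.
This gives (1) and (2). \eop

\head{Corollary 1}{\it After an unramified extension of degree prime to
$\ell$, such an $X$ has a hypersurface section which is smooth over $A$.}

\head{Proof} Embed $\IP^N_A$ as a hyperplane in $\IP^{N+1}_A$ and take
$\sigma$ disjoint from it. \eop

\head{Remark 1} We shall not need pencils, but the same count gives
those of \cite[Thm.~2]{JS2}. Let $d\geq1$, and let $P$ be the module of
forms of a degree $m\geq2$. Call $f\in P\otimes\ov F$ bad at a zero $y$
on $X_{\ov F}$ if the section is neither transversal nor ordinary
quadratic of dimension $d-1$ there. At a smooth point, $P\otimes\ov F$
maps onto $\cO_y/\fm_y^3$. Badness requires $f\in\fm_y^2$ and a special
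quadratic term, which is at least $d+2$ conditions. At a singular point
it requires $f(y)=0$ and a special linear term, which is at least $2$
conditions. So the forms which are bad somewhere lie in a cone of
codimension $\geq2$, and a general pencil has no bad member. Its axis
misses the singular points and is transversal to the smooth locus. Over
$\ov K$ a general pencil is a Lefschetz pencil \cite[XVII, 2.5]{SGA7}.
Lemma 0 for $M=P\oplus P$ and the flatness argument above now give a
Lefschetz pencil whose axis has good reduction and whose smooth members
have ordinary quadratic reduction. Over any discrete valuation ring with
infinite residue field, the same proof works without an extension.

\sect{2. Small resolutions and weights}

Singularities have to be resolved only in relative dimension 2. There the
small resolution of Atiyah \cite{At} gives a smooth model, if algebraic
spaces are admitted. This is the simplest case of \cite{Ar2}, and we
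include the construction.

\head{Lemma 1}{\it Let $X$ be an ordinary quadratic model of relative
dimension $2$. After a finite extension of $K$, there is a smooth proper
algebraic space $\tilde X$ over $A$ with generic fibre $X_\eta$ whose
special fibre is a projective scheme.}

\head{Proof} We use the normal form of \cite[XV, 1.3.2]{SGA7}. It says
that, after an unramified extension, each singular point of $X_s$ is
rational and the Henselization of $X$ there is that of $xy=z^2+bz+c$ at
the origin, for some $b,c\in\pi A$. Adjoining the roots of the right side
and translating $z$, we reach
$$
B=A[x,y,z]/\langle xy-z(z-a)\rangle,\qquad a\in\pi A .
$$
Here $a\neq0$ because $X_\eta$ is smooth. Blow up the ideal
$\langle x,z\rangle$. It is invertible wherever one of $x,y,z,z-a$ is a
unit, so nothing changes outside the origin of the special fibre. On the
chart $z=xu$ we have $y=u(xu-a)$, and on the chart $x=zv$ we have
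$z=a+yv$. So the charts are $\Spec A[x,u]$ and $\Spec A[y,v]$, which are
smooth over $A$.

For each singular point choose a common affine \'etale neighborhood in
$X$ and $\Spec B$ which has just one non-smooth point, this point being
$F$-rational. Let $T$ be the disjoint union of these neighborhoods and
the smooth locus of $X$, and let $\tilde T\to T$ be induced by the
blowing-ups. Then $T\times_XT$ is the disjoint union of the diagonal and
a scheme $R$ lying over the smooth locus. Hence $R$ and the diagonal of
$\tilde T$ form an \'etale equivalence relation on $\tilde T$. The
quotient $\tilde X$ is smooth over $A$, and $\tilde X\times_XT=\tilde T$.
So $\tilde X\to X$ is proper and is an isomorphism on generic fibres.
Finally, a smooth proper algebraic space of dimension 2 over a field is a
scheme \cite[V, 4.10]{Kn}, and smooth proper surfaces are projective.
\eop

\head{Theorem 2}{\it Let $V$ be a curve with good reduction $(d=1)$ or a
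surface with ordinary quadratic reduction $(d=2)$. Then the trivial
representation $\Ql$ of $G_K$ is not a subquotient of $H^d(\ov V,\Ql)$.}

\head{Proof} We may extend $K$, so by Lemma 1 we may assume that $V$ is
the generic fibre of a smooth proper algebraic space with projective
special fibre $Y$.

If $\ell\neq p$, then $H^d(\ov V,\Ql)\cong H^d(Y_{\ov F},\Ql)$ as Galois
modules, by smooth and proper base change (for algebraic spaces see
\cite[Ch.~VII]{Ar1}). The eigenvalues of Frobenius on this space have
absolute value $|F|^{d/2}$ by \cite{De}, so none equals 1.

If $\ell=p$, then $K$ has characteristic 0. The crystalline comparison
theorem, stated for such models in \cite[Thm.~2.4]{CLL}, says that
$H^d(\ov V,\Q_p)$ is crystalline and that the functor $D_{cris}$ takes it
to $H^d_{cris}(Y)[1/p]$. Subquotients of crystalline representations are
crystalline, and $D_{cris}$ is exact on them. A trivial subquotient would
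therefore give the eigenvalue 1 for the Frobenius of $Y/F$ on
$H^d_{cris}(Y)[1/p]$. But by \cite{KM} these eigenvalues also have
absolute value $|F|^{d/2}$. \eop

\sect{3. The reciprocity map for curves and surfaces}

For a smooth projective $K$-variety $V$ of dimension $d$, let $V^a$ be
the set of points of codimension $a$. The group $SK_1(V)$ is the cokernel
of the tame symbol
$$
\bigoplus_{y\in V^{d-1}}K_2(k(y))\longrightarrow
\bigoplus_{x\in V^d}k(x)^* .
$$
It is covariant for proper maps, by taking norms. We write $(u,x)$ for
the class of $u\in k(x)^*$. The local reciprocity maps of the fields
$k(x)$, normalized to be compatible with norms, induce the map
$$
\rho_V:\ SK_1(V)/n\longrightarrow\piab V/n
$$
of \cite{Bl}, \cite{KS} and \cite{Sa}.

\head{Theorem 3}{\it (a) If $V$ is a curve with good reduction, then
$\rho_V$ is bijective.

(b) Let $V=X_\eta$ for an ordinary quadratic model $X$ of relative
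dimension $2$ which has a hypersurface section $W$ smooth over $A$. Then
$\rho_V$ is injective.}

\medskip
The closest earlier argument for (b) is that of Szamuely \cite{Sz}, who
treated surfaces with $H^2(V,\Ql)=0$ for $\ell\neq p$ by means of the
Bloch--Kato conjecture in degree 3. Passing to divisible coefficients and
then using weights goes back to \cite{CSS}; for its use on affine open
subsets compare \cite{Ja}. The proof takes steps (3.1) to (3.4).

\head{(3.1)} Let $\Lambda$ be $\Z/n$ or $\QZ$, and consider the coniveau
spectral sequence \cite{BO}
$$
E_1^{a,b}=\bigoplus_{x\in V^a}H^{b-a}(k(x),\Lambda(d+1-a))
\ \Longrightarrow\ H^{a+b}(V,\Lambda(d+1)).
$$
Up to sign, its first differentials are the residue maps \cite{JSS}. The
norm residue theorem states that
$K^M_i(E)\otimes\Lambda\cong H^i(E,\Lambda(i))$ for every field $E$ in
which $\ell$ is invertible (\cite{MS} for $i=2$, Rost and Voevodsky
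\cite{Vo} in general). For $i=1,2$ it gives
$E_2^{d,d+1}=SK_1(V)\otimes\Lambda$. So there is an edge map
$$
c_V:\ SK_1(V)\otimes\Lambda\longrightarrow H^{2d+1}(V,\Lambda(d+1)),
$$
induced by the Gysin maps of the closed points. For $\Lambda=\Z/n$,
Poincar\'e and Tate duality identify the target with the dual of
$H^1(V,\Z/n)$, that is, with $\piab V/n$. By the projection formula,
$c_V(u,x)$ pairs with $\chi\in H^1(V,\Z/n)$ to the invariant of
$\chi|_x\cup u\in Br(k(x))$. This is the usual formula for local
reciprocity, so $c_V=\pm\rho_V$.

Put $N(\Lambda)=E_2^{0,d+2}$. The spectral sequence has $d+1$ columns.
For $d=1$ and $d=2$, respectively, it therefore gives exact sequences
$$
0\to SK_1(V)\otimes\Lambda\xrightarrow{c_V}H^3(V,\Lambda(2))
\to N(\Lambda)\to0, \leqno{\rm(A)}
$$
$$
H^4(V,\Lambda(3))\to N(\Lambda)\to SK_1(V)\otimes\Lambda
\xrightarrow{c_V}H^5(V,\Lambda(3)). \leqno{\rm(B)}
$$
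Thus both parts of Theorem 3 follow if $N(\Z/n)=0$.

Let $E$ be the function field of a component of $V$. The group
$H^{d+1}(E,\QZ(d+1))$ is divisible by the norm residue theorem, so
$H^{d+2}(E,\Z/n(d+1))$ injects into $H^{d+2}(E,\QZ(d+1))$. Hence
$N(\Z/n)\subset N(\QZ)$, and it suffices to prove $N(\QZ)=0$.

\head{(3.2)} With divisible coefficients, a single point accounts for
all of $SK_1$. This needs no hypothesis on the reduction.

\head{Lemma 2}{\it Let $V$ be connected, smooth and projective of
positive dimension over $K$, and let $z$ be a closed point. Then
$k(z)^*\otimes\QZ\to SK_1(V)\otimes\QZ$ is surjective.}

\head{Proof} Let $x$ be a closed point and $u\in k(x)^*$. Lift $x$ and
$z$ to points on one component of $\ov V$. These lie on an irreducible
curve \cite[\S6]{Mu}, which we normalize. We obtain a finite extension
$L/K$, a smooth projective geometrically connected curve $C$ over $L$, a
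$K$-morphism $g:C\to V$, and points $x',z'\in C(L)$ above $x,z$. Regard
$u$ as an element of $L$ by means of $x'$, and put
$$
\gamma=(u,x')-(u,z')\in SK_1(C).
$$
For such a curve over a complete local field, Saito proved that the
kernel of the norm map from $SK_1$ to the multiplicative group of the
field has finite image in the pro-$\ell$ part of $\pi_1^{ab}$
\cite[Ch.~II, Thm.~4.1]{Sa}. Apply this over the completion of $L$. It
gives an integer $m>0$ such that $m\gamma$ maps to zero in
$\piab C/\ell^r$ for every $r$.

The sequence (A) holds for every smooth projective curve, so $m\gamma$
is divisible by all powers of $\ell$ in $SK_1(C)$. Since $\QZ$ is
divisible, $\gamma\otimes t=0$ for all $t\in\QZ$. Applying $g_*$ gives
$$
(u,x)\otimes[L:k(x)]\,t=(N_{L/k(z)}u,\,z)\otimes t ,
$$
and $[L:k(x)]\,t$ runs through all of $\QZ$. \eop

\head{(3.3)} Return to Theorem 3. We treat each connected component
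separately and call it $V$ again. If $d=1$, let $Z\subset V$ be one
closed point which is separable over $K$. If $d=2$, let
$Z=V\cap W_\eta$. In both cases $Z$ is a non-empty smooth divisor and
$U=V\setminus Z$ is affine.

\head{Claim 1}{\it $H^{d+2}(U,\QZ(d+1))=0$.}

\head{Proof} The affine variety $\ov U$ has no cohomology in degrees
$>d$, and $cd_\ell(K)=2$. So the Hochschild--Serre spectral sequence and
Tate duality identify our group with
$$
H^2\bigl(K,H^d(\ov U,\QZ(d+1))\bigr)\cong H^d(\ov U,\QZ(d))_{G_K}.
$$
As $H^{d+1}(\ov U,\Z_\ell(d))=0$, this is a quotient of
$H^d(\ov U,\Ql(d))_{G_K}$. It is thus enough to see that the middle term
of the Gysin sequence
$$
H^d(\ov V,\Ql(d))\to H^d(\ov U,\Ql(d))\to H^{d-1}(\ov Z,\Ql(d-1))
$$
has no trivial subquotient. The left term is dual to $H^d(\ov V,\Ql)$,
so it has none by Theorem 2. If $d=2$, the right term is dual to
$H^1(\ov Z,\Ql)$, and it has none by Theorem 2 for $W_\eta$. If $d=1$,
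the right term is a transitive permutation representation, so it contains
$\Ql$ exactly once. The middle term maps into the part of sum zero, which
does not contain $\Ql$. \eop

\head{(3.4)} Let $\Lambda=\QZ$. The map
$H^{d+2}(V,\Lambda(d+1))\to N(\Lambda)$ is restriction to the generic
point, so it is zero by Claim 1. For $d=1$, (A) now gives $N(\Lambda)=0$.
For $d=2$, by (B) it remains to show that $c_V$ is injective. Consider
the commutative square
$$
\begin{CD}
SK_1(Z)\otimes\Lambda @>{c_Z}>> H^3(Z,\Lambda(2))\\
@VVV @VVV\\
SK_1(V)\otimes\Lambda @>{c_V}>> H^5(V,\Lambda(3)).
\end{CD}
$$
The left map is surjective by Lemma 2, and the top map is injective by
(A). The right map is injective because its kernel is a quotient of
$H^4(U,\Lambda(3))=0$. So $c_V$ is injective, and Theorem 3 is proved.
\eop

\sect{4. Application to class field theory in arbitrary dimension}

We come to the theorem of Jannsen and Saito. For $\ell\neq p$, Forr\'e
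\cite{Fo} has since described the kernel of the reciprocity map without
hypotheses on the reduction. L\"uders \cite{Lu} has given a short proof
for good reduction and $\ell\neq p$. It rests on cases of Kato's
conjectures over finite fields and on a restriction isomorphism for
higher Chow groups. For $\ell=p$ he quotes \cite{JS1} for surfaces and
does not obtain higher dimensions. The extension to open varieties in
\cite{GKR} also takes the case of surfaces from \cite{JS1}. The argument
below makes no distinction between $\ell\neq p$ and $\ell=p$.

\head{Theorem 4}{\it Let $V$ be a smooth projective $K$-variety of
dimension $d\geq2$ whose reduction is good or ordinary quadratic. For
every prime $\ell$ invertible in $K$ and every $\nu>0$, the map
$$
\rho_V:\ SK_1(V)/\ell^\nu\longrightarrow\piab V/\ell^\nu
$$
is an isomorphism.}

\medskip
We need the weak Lefschetz theorem in the following standard form.

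\head{Lemma 3}{\it Let $Z$ be a smooth hypersurface section of a smooth
projective $K$-variety $V$ of dimension $d$. Then
$\piab Z/n\to\piab V/n$ is surjective for $d\geq2$ and bijective for
$d\geq3$.}

\head{Proof} By (3.1), this is the middle map in the Gysin sequence
$$
H^{2d}(U)\to H^{2d-1}(Z,\Z/n(d))\to H^{2d+1}(V)\to H^{2d+1}(U),
$$
where $U=V\setminus Z$ and the omitted coefficients are $\Z/n(d+1)$. As
$U$ is affine, its cohomology vanishes in degrees $>d+2$. \eop

\head{Proof of Theorem 4} We use induction on $d$, for all base rings $A$
at once. Let $X$ be an ordinary quadratic model of $V$.

Let $K'/K$ be unramified of degree prime to $\ell$. By (3.1), $\rho$
commutes with pull-back and push-forward along $V_{K'}\to V$. Their
composite is multiplication by $[K':K]$, which is invertible modulo $n$.
So it suffices to prove the theorem over $K'$. By Corollary 1 we may thus
assume that $X$ has a hypersurface section $W$ which is smooth over $A$.
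Put $Z=W_\eta$ and consider
$$
\begin{CD}
SK_1(Z)/n @>{\rho_Z}>> \piab Z/n\\
@VVV @VVV\\
SK_1(V)/n @>{\rho_V}>> \piab V/n .
\end{CD}
$$
The map $\rho_Z$ is bijective, by Theorem 3(a) if $d=2$ and by induction
otherwise. So $\rho_V$ is surjective by Lemma 3. If $d=2$, it is
injective by Theorem 3(b). If $d\geq3$, the right map is bijective, and
the injectivity of $\rho_V$ follows from the next claim.

\head{Claim 2}{\it For $d\geq3$ the map $SK_1(Z)/n\to SK_1(V)/n$ is
surjective.}

\head{Proof} Let $x\in V$ be a closed point and $u\in k(x)^*$. Since $X$
is proper, $x$ defines a section $\sigma$ of $X$ over $A_{k(x)}$. Apply
Theorem 1 over this ring to $X$, $W$ and $\sigma$. We get an extension
$L/k(x)$ of degree $e$ prime to $\ell$, and a quadric $H$ over $A_L$. Put
$$
V'=V_L\cdot H_\eta,\qquad Z'=Z_L\cdot H_\eta .
$$
Then $V'$ has ordinary quadratic reduction and dimension $d-1\geq2$, and
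it contains an $L$-rational point $x'$ above $x$. Its hypersurface
section $Z'$ has good reduction.

The map $\rho_{V'}$ is bijective by induction, and $\rho_{Z'}$ is
bijective by induction or by Theorem 3(a). So
$SK_1(Z')/n\to SK_1(V')/n$ is surjective by Lemma 3. In particular
$(u,x')$ comes from $Z'$. Now push forward along $V'\to V$, which maps
$Z'$ into $Z$. It follows that $e\cdot(u,x)$ comes from $SK_1(Z)/n$, and
$e$ is invertible modulo $n$. This proves Claim 2 and Theorem 4. \eop

\head{Remarks 2} (i) In \cite{JS2} the theorem carries the hypothesis
that $H^3(E,\QZ(3))$ is divisible for the function fields $E$ of certain
surfaces. This now holds for all fields by \cite{Vo}. It entered above
only in (3.1), for surfaces with ordinary quadratic reduction in the
varieties $V_L$ with $L/K$ finite.

(ii) Over finite fields, the reduction to surfaces by Bertini's theorem
and the Lefschetz theorem is due to Colliot-Th\'el\`ene (see
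\cite[\S9]{KS}). The idea of running an induction over $K$ within the
class of ordinary quadratic models is from \cite{JS2}, as is the
observation that a general section through an ordinary quadratic point is
again ordinary quadratic. Claim 2 replaces the pencil, the moving lemma,
and the study of a reducible union of fibres used there.

\end{document}
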